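\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newcommand\E{\mathbb E}
\newcommand\Var{\operatorname{Var}}
\newcommand\artanh{\operatorname{artanh}}
\newcommand\ind[1]{\mathbf 1[#1]}
\newcommand\dd{\,\mathrm d}
\newcommand\fl[1]{\lfloor #1\rfloor}
\newcommand\cl[1]{\lceil #1\rceil}

\title{Mean, variance and periodic oscillations of\\
the Ford--Johnson sorting algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the average cost of merge insertion, the sorting
algorithm of Ford and Johnson (1959), for whose linear term only
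bounds were known. With the best choice of binary search trees, the
expected number of comparisons on $n$ keys is
\[
  n\log_2n+nP(\log_2n)+O(\log^2n),
\]
where $P$ is an \emph{elementary}, continuous, periodic function with
minimum $-1.43318\ldots$ and maximum $-1.41506\ldots$. We identify
these best trees for every $n$. We also show that the variance is
asymptotic to $n$ times a positive periodic function, and that the
cost is asymptotically normal. Finally, we prove the experimental
observation that stretching the insertion batches lowers the average
cost, and find the optimal stretching factor for complete batches.
\end{abstract}

\tableofcontents

\section{Introduction}

Merge insertion \cite{FJ} sorts $n$ keys by comparing them in pairs,
sorting the winners recursively, and inserting the losers in
carefully sized batches. Let $C_n$ be the number of comparisons that
it makes on a uniformly random permutation. The mean $A(n):=\E C_n$
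satisfies
\begin{equation}\label{rec}
  A(n)=A\bigl(\fl{\tfrac n2}\bigr)+\fl{\tfrac n2}
       +I\bigl(\cl{\tfrac n2}\bigr)\qquad(n\ge2),
\end{equation}
with $A(1)=0$, where $I(m)$ is the mean cost of inserting $m$ losers.
The worst case has long been known exactly \cite[\S5.3.1]{Knuth}, but
the linear term of $A(n)$ has remained open; see \cite{SW}. Writing
$\lg:=\log_2$, we have two goals:
\begin{itemize}
\item to prove that, when the binary searches are organised optimally,
\begin{equation}\label{mean}
  A(n)=n\lg n+nP(\lg n)+O(\log^2n),
\end{equation}
where, with $y:=2^{\{t+\lg3\}}$,
\begin{equation}\label{P}
  P(t)=\lg3-\frac32-\Bigl(\frac1{\ln2}-\frac12\Bigr)\ln y
  +\frac2{\sqrt y}
  -\frac{6-2\sqrt2+\frac12\ln2+\frac32\ln y}{y};
\end{equation}
\item to find the \emph{variance} and the \emph{limit law} of $C_n$.
\end{itemize}
We also determine how the mean changes when all batches are stretched
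by a common factor.

\paragraph{Worst case and average case.}
The worst-case cost is $n\lg n+b(n)n+O(\log n)$, where $b(n)$
oscillates between about $-1.415$ and $-1.329$. Knuth \cite{Knuth}
computed $A(n)$ for $n\le8$. Edelkamp and Wei\ss{} \cite{EW} obtained
the coefficient $-1.3999$ as an upper bound for the average, by
analysing a simplified algorithm. Stober and Wei\ss{} \cite{SW} found
the distribution of the number of keys among which a given loser is
inserted, computed $A(n)$ for $n\le148$, and improved the bound to
$-1.4005$. The table compares these results with \eqref{mean}.
\begin{center}
\begin{tabular}{ll}
Source & Coefficient of $n$ in the mean\\ \hline
Edelkamp and Wei\ss{} \cite{EW} & at most $-1.3999$\\
Stober and Wei\ss{} \cite{SW} & at most $-1.4005$\\
Theorem~\ref{T:mean} & exactly $P(\lg n)\in[-1.43319,\,-1.41506]$\\
Information bound & at least $-\lg e=-1.44269\ldots$\\ \hline
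\end{tabular}
\end{center}
In particular, merge insertion by itself is below the bound $-1.4106$
that Iwama and Teruyama \cite{IT} proved for a hybrid built on it. It
is not asymptotically optimal among all sorting algorithms: Sergeev
\cite{Sergeev} sorts with $\lg n!+o(n)$ comparisons by another method.
For the analogous expansions and limit laws for mergesort, see
\cite{FG,Hwang}.

\paragraph{The choice of search trees.}
Many search trees give the same worst case, but they give different
averages, because a loser is more likely to fall to the left. Four
choices were compared experimentally in \cite{SW}. The best was the
\emph{left rule}, which puts the short leaves at the left end and is
also used in \cite{IT}. We prove that it is optimal among all rules,
adaptive ones included, for every $n$.

\paragraph{An exchangeability approach.}
The saving over the worst case depends jointly on the number of
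possible positions of a key and on its non-uniform position among
them. Both are affected by the earlier insertions of the same batch.
The main observation is that, under the left rule, all short leaves
lie in a part of the sorted list where the keys are
\emph{exchangeable}. The saving is then a sum of conditionally
independent indicators, whose parameters are ratios of concentrated
counts. This gives the mean and the limit law. To sum over the
recursion we compare $A(n)$ with a continuous function of a real
variable that satisfies a recurrence without floors and ceilings, a
technique developed for recurrences splitting at half in \cite{HJT}.

\paragraph{Stretched batches.}
Stober and Wei\ss{} \cite{SW} observed in experiments that multiplying
the batch boundaries by about $1.03$ lowers the average. We obtain the
periodic function $P_\theta$ for every factor $\theta$, and show that
$\max P_{1.03}=-1.4192\ldots$. For the sizes $n$ at which the batches
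are complete, the unique best factor is $1.0231\ldots$, and it gives
the coefficient $-1.4365\ldots$.

\medskip
Section~\ref{S:rec} describes the algorithm and treats a single
insertion. The mean is derived in Section~\ref{S:mean}, and the
variance and limit law in Section~\ref{S:var}. Stretched batches are
the subject of Section~\ref{S:stretch}; one numerical estimate is
left to the appendix.

\paragraph{Notation.}
We write $\{x\}$ for the fractional part, $x_+:=\max(x,0)$, and
$\ind{\cdot}$ for an indicator. For a random variable $X$, the
relation $X=O_*(r)$ means that $\|X\|_p=O(r)$ for each fixed
$p<\infty$. All estimates for a batch are uniform in its indices.

\section{The recurrence and the cost of one insertion}\label{S:rec}

\paragraph{The algorithm.}
Fix integers $1=t_1<t_2<\cdots$. Ford and Johnson take
\begin{equation}\label{tk}
  t_k=\tfrac13\bigl(2^{k+1}+(-1)^k\bigr),
  \qquad\text{so that}\qquad t_{k-1}+t_k=2^k .
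\end{equation}
For $n\ge2$ and $m:=\cl{n/2}$, there are three steps.
\begin{enumerate}
\item Compare $\fl{n/2}$ disjoint pairs.
\item Sort the larger keys of the pairs recursively, obtaining
$a_1<a_2<\cdots$. Let $b_j$ be the partner of $a_j$. If $n$ is odd,
let $b_m$ be the unpaired key and $a_m:=+\infty$.
\item Start from the sorted \emph{chain} $b_1,a_1,\dots,a_m$. For
$k=2,3,\dots$, as long as $t_{k-1}<m$, put $s:=t_{k-1}$ and
$u:=\min(t_k,m)$, and insert $b_u,b_{u-1},\dots,b_{s+1}$ into the
chain in this order. We call $(s,u]$ the $k$th \emph{batch}.
\end{enumerate}

Just before $b_i$ is inserted, let $N_i$ be the rank of $a_i$ in the
chain. Then $b_i$ belongs to one of the $N_i$ gaps below $a_i$, say
the $\ell_i$th from the left. A \emph{search rule} finds $\ell_i$ by
comparing $b_i$ with keys of the chain; its search tree may depend on
all earlier outcomes.

With $N$ gaps and $d:=\cl{\lg N}$, the \emph{left rule} uses the tree
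in which the first $2^d-N$ gaps have depth $d-1$ and the others have
depth $d$. Thus the cost of inserting $b_i$ by this rule is
\begin{equation}\label{cost}
  \cl{\lg(N_i+\ell_i)}-1 .
\end{equation}

\begin{lemma}\label{L:indep}
Given the outcomes of Steps 1 and 2, the order of the keys is uniform
among the linear orders with $a_1<\dots<a_m$ and $b_j<a_j$ for all
$j$. Under the left rule, the cost of Step 2 has the law of
$C_{\fl{n/2}}$; this cost and the costs of the batches are
independent; and the law of the cost of $(s,u]$ depends only on $s$
and $u$.
\end{lemma}

\begin{proof}
A uniform permutation, conditioned on the outcomes of comparisons, is
uniform among the permutations consistent with them. By the symmetry
between the pairs, the input of the recursive call is in uniformly
random order.

An admissible linear order is built by adding the pairs one at a time:
$a_j$ goes on top, and $b_j$ goes into one of the $2j-1$ gaps below
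it. The numbers $J_j$ of the chosen gaps are therefore independent and
uniform, whatever happened in Steps 1 and 2. The values
$J_{s+1},\dots,J_u$ determine the ranks of $a_j$ and $b_j$,
$s<j\le u$, among the first $u$ pairs. Hence they determine $N_i$ and
$\ell_i$ for $s<i\le u$.
\end{proof}

\paragraph{Optimality of the left rule.}
We need the distribution of $\ell_i$ conditional on the whole past.

\begin{lemma}\label{L:gaps}
Let $s<i\le u\le4s+1$. Condition on Steps 1 and 2 and on the chain
just before $b_i$ is inserted. Let $p_1,\dots,p_N$ be the conditional
probabilities of the $N=N_i$ gaps. Then
\[
  p_1\ge p_2\ge\dots\ge p_N\ge\tfrac12p_1 .
\]
\end{lemma}

\begin{proof}
For $s<j<i$, let $r_j\ge s+j$ be the rank of $a_j$ in the chain. Put
$b_i$ in gap $\ell$, and count the completions by placing the missing
$b_j$ in increasing order of $j$. For $j>u$ there are $2j-1$ choices.
For $s<j<i$ there are $c_j+\ind{\ell\le r_j}$ choices, where
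$c_j:=r_j+j-s-1\ge2j-1$. So $p_\ell$ is proportional to the product of
$1+1/c_j$ over those $j\in(s,i)$ with $r_j\ge\ell$. This product is
nonincreasing in $\ell$, and
\[
  \frac{p_1}{p_N}\le\prod_{s<j<i}\frac{2j}{2j-1}
  \le\prod_{s<j<i}\sqrt{\frac j{j-1}}=\sqrt{\frac{i-1}s}\le2 .
  \qedhere
\]
\end{proof}

\begin{thm}\label{T:left}
Suppose that $t_k\le4t_{k-1}+1$ for all $k\ge2$, as is the case for
\eqref{tk}. Then, for every $n$, the left rule minimises $\E C_n$
among all search rules.
\end{thm}

\begin{proof}
Consider one insertion in one recursive call. Condition as in
Lemma~\ref{L:gaps}, and also on Step 1 of the enclosing calls, which
by symmetry does not affect the $p_\ell$. This information does not
depend on the rule, and it determines all earlier outcomes. It thus
suffices to show that the depths $d_\ell$ of the left rule minimise
$\sum p_\ell d_\ell$. This is a standard property of nearly uniform
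distributions (compare \cite{GV}); we include a proof.

Let $d:=\cl{\lg N}$ and $p_*:=p_{2^d-N+1}$. The convex function
$x\mapsto p_\ell x+p_*2^{d-x}$ has forward differences $p_\ell-2p_*$,
$p_\ell-p_*$ and $p_\ell-\frac12p_*$ at $x=d-2$, $d-1$ and $d$. By
Lemma~\ref{L:gaps}, its minimum over the integers is attained at
$d_\ell$. If another search tree has depths $d'_\ell$, then
\[
  \sum_\ell p_\ell(d'_\ell-d_\ell)
  \ge p_*2^d\sum_\ell\bigl(2^{-d_\ell}-2^{-d'_\ell}\bigr)\ge0,
\]
because $\sum2^{-d_\ell}=1$ and, by Kraft's inequality,
$\sum2^{-d'_\ell}\le1$.
\end{proof}

\emph{From now on the left rule is always used.}

\section{The mean and the periodic function $P$}\label{S:mean}

\paragraph{A continuous model for one batch.}
Fix a batch $(s,u]$ with $u\le4s$, and put
\[
  w:=\sqrt{u/s},\qquad z_j:=\sqrt{j/s}.
\]
Take $2u$ independent uniform points of $(0,w)$, grouped in $u$ pairs.
Label the pairs as $b_j<a_j$, with $a_1<\dots<a_u$. Their order has
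the law described in Lemma~\ref{L:indep}, so we may use them to study
the batch. The numbers $(a_j/w)^2$ are uniform order statistics. By
R\'enyi's representation \cite{Renyi},
\begin{equation}\label{model}
  b_j=U_ja_j,\qquad
  \frac{a_i}{a_j}=\exp\Bigl(-\sum_{i\le r<j}\frac{E_r}{2r}\Bigr)
  \quad(i\le j),
\end{equation}
where the $E_r$ are independent standard exponential variables, and
the $U_j$ are uniform on $(0,1)$ and independent of each other and of
all the $a_i$. In particular,
\begin{equation}\label{ratio}
  \E\frac{a_i}{a_j}=\prod_{i\le r<j}\frac{2r}{2r+1}
  =\frac{z_i}{z_j}+O(s^{-1})\qquad(s\le i\le j\le u).
\end{equation}
Let $K_i(x)$ be the number of keys smaller than $x$ in the chain just
before $b_i$ is inserted, and define
\begin{equation}\label{rho}
  \rho(x,z):=2x(1+w-z)+(x-1)_+^2 .
\end{equation}
Note that $\rho(z,z)=1+w^2-(w-z)^2$ for $z\ge1$.

\begin{lemma}\label{L:conc}
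For $s<i\le u$ there is a random variable $\Delta_i=O_*(\sqrt s)$,
independent of $U_i$ and at least $1$, such that
\[
  s|a_j-z_j|\le\Delta_i\quad(s\le j\le u),\qquad
  |K_i(x)-s\rho(x,z_i)|\le\Delta_i\quad(0\le x\le a_i).
\]
\end{lemma}

\begin{proof}
For $x,y\in[0,w]$, let $F(y,x):=\#\{j\le u:a_j\le y,\ b_j\le x\}$, and
\[
  \Delta:=1+\sup_{x,y}\bigl|F(y,x)-s\bigl(y^2-(y-x)_+^2\bigr)\bigr| .
\]
The subtracted term is $\E F(y,x)$. Kiefer's inequality \cite{Kiefer}
says that the empirical distribution function of $u$ independent,
identically distributed points in the plane is at uniform distance
more than $r/\sqrt u$ from the true one with probability at most
$Ce^{-r^2}$, where $C$ is an absolute constant. Thus
$\Delta=O_*(\sqrt s)$.

Since $F(a_j,a_j)=j$, we have $s|a_j^2-z_j^2|\le\Delta$, and hence
$s|a_j-z_j|\le\Delta$ for $j\ge s$. The losers in the chain are the
$b_j$ with $j\le s$ or $i<j\le u$. Therefore, for $x\le a_i$,
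\begin{align*}
  K_i(x)&=F(x,x)+F(a_s,x)+F(w,x)-F(a_i,x)+O(1)\\
  &=s\bigl(x^2+1-(1-x)_+^2+2x(w-z_i)\bigr)+O(\Delta)
   =s\rho(x,z_i)+O(\Delta).
\end{align*}
Replacing $b_i$ by $0$ changes $\Delta$ by at most $1$ and makes it
independent of $U_i$. A constant multiple of the resulting variable
serves as $\Delta_i$.
\end{proof}

\paragraph{The saving in one batch.}
Now take the Ford--Johnson boundaries \eqref{tk}. The $k$th batch
satisfies
\begin{equation}\label{range}
  s+u\le2^k\le4s,\qquad 2^k=3s+O(1).
\end{equation}
Let $L_j:=\ind{b_j<a_{s+1}}$, and let $M_i$ be the rank of $a_{s+1}$
just before $b_i$ is inserted. Then
\begin{equation}\label{NM}
  N_i=s+i+\sum_{i<j\le u}\ind{b_j<a_i},\qquad
  M_i=2s+1+\sum_{i<j\le u}L_j .
\end{equation}
By \eqref{range}, $2^{k-1}<M_i\le N_i\le2^k$. Consequently
\[
  Q_i:=\frac{2^k-N_i}{M_i}\in[0,1).
\]

\begin{lemma}\label{L:saving}
The cost of the batch has the same law as $k(u-s)-Y$, where
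\begin{equation}\label{Y}
  Y:=\sum_{s<i\le u}L_i\,\ind{V_i\le Q_i}
\end{equation}
and the $V_i$ are uniform on $(0,1)$ and independent of each other and
of the keys.
\end{lemma}

\begin{proof}
By \eqref{cost}, inserting $b_i$ costs $k-\ind{\ell_i\le2^k-N_i}$. If
$L_i=0$, then $\ell_i>M_i>2^k-N_i$, and nothing is saved.

Condition on $a_j$ and $\max(b_j,a_{s+1})$ for all $j\in(s,u]$. This
fixes all $L_i$, $M_i$ and $N_i$. The $2s$ keys of the first $s$
pairs, taken in random order, and the keys $b_j$ with $j>s$ and
$L_j=1$ are now independent and uniform on $(0,a_{s+1})$. The
successive relative ranks in such a sample are independent and
uniform. Hence the $\ell_i$ with $L_i=1$ are conditionally
independent, and $\ell_i$ is uniform on $\{1,\dots,M_i\}$.
\end{proof}

\begin{example}
For the batches $(1,2]$, $(1,3]$ and $(3,4]$, formula \eqref{Y} gives
$\E Y=\frac13$, $\frac1{15}$ and $\frac17$. Subtracting from the
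worst-case costs, we get $A(5)=7-\frac1{15}=832/5!$ and
$A(8)=16-\frac13-\frac1{15}-\frac17=623232/8!$, in agreement with the
tables in \cite{Knuth,SW}.
\end{example}

Define
\begin{equation}\label{q}
  q(z):=\frac{3-\rho(z,z)}{\rho(1,z)}
       =\frac{2-w^2+(w-z)^2}{2(1+w-z)},\qquad q_i:=q(z_i).
\end{equation}
Lemma~\ref{L:conc} gives
\begin{equation}\label{conc}
  \Bigl(\frac{a_{s+1}}{a_i},\frac{N_i}s,\frac{M_i}s\Bigr)
  =\Bigl(\frac1{z_i},\,\rho(z_i,z_i),\,\rho(1,z_i)\Bigr)
  +O_*(s^{-1/2}),
\end{equation}
and so $Q_i=q_i+O_*(s^{-1/2})$.

\begin{prop}\label{P:batch}
We have $\E Y=s\psi(w)+O(1)$, where
\begin{equation}\label{psi}
  \psi(w):=\tfrac12(w-1)(w-3)+(3-w^2)\ln w .
\end{equation}
\end{prop}

\begin{proof}
Since $Q_i$ does not involve $U_i$, the $i$th term of \eqref{Y} has
mean $\E\bigl[(a_{s+1}/a_i)Q_i\bigr]$. This is the expectation of the
function $x_1(2^k/s-x_2)/x_3$ at the random vector in \eqref{conc}.
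The vector lies in $[0,1]\times[2,4]^2$, where the function has
bounded first and second derivatives, and its coordinates have
variances $O(1/s)$. By \eqref{ratio}, \eqref{NM} and
$\sum_{i<j\le u}1/z_j=2s(w-z_i)+O(1)$, its mean equals the main term
in \eqref{conc} up to $O(1/s)$. A Taylor expansion about the mean
therefore gives
\[
  \E\bigl[L_i\ind{V_i\le Q_i}\bigr]=\frac{q(z_i)}{z_i}+O(s^{-1}).
\]
We sum over $i=sz_i^2$ and substitute $x=1+w-z$:
\[
  \E Y=2s\int_1^wq(z)\dd z+O(1)
  =s\int_1^w\Bigl(x-2+\frac{3-w^2}x\Bigr)\dd x+O(1).
\]
The last integral is $\psi(w)$.
\end{proof}

\paragraph{From batches to the recurrence.}
We state the summation in a form that also covers
Section~\ref{S:stretch}.

\begin{lemma}\label{L:sum}
Let $t_{k-1}=2^k/\tau+O(1)$ for a constant $\tau>0$. Let $\phi$ be a
Lipschitz function on $[1,2]$ with $\phi(1)=0$, and let
$\alpha\in\{0,\frac12\}$. Suppose that, for all large $k$, the $k$th
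batch $(s,u]$ has mean cost
\[
  k(u-s)-s\phi\bigl(\sqrt{u/s}\bigr)+O(s^\alpha).
\]
Then the function
\begin{equation}\label{Pgen}
  \Pi(t):=\lg\frac{\tau}{2y}-\frac{2+\phi(\sqrt2)+\phi(\sqrt y)}{y},
  \qquad y:=2^{\{t+\lg\tau\}},
\end{equation}
is Lipschitz and $1$-periodic, and $A(n)-n\lg n-n\Pi(\lg n)$ is
$O(\log^2n)$ if $\alpha=0$ and $O(\sqrt n)$ if $\alpha=\frac12$.
\end{lemma}

\begin{proof}
The right-hand side of \eqref{Pgen} takes the same value at $y=1$ and
$y=2$, so $\Pi$ is Lipschitz. For real $x>0$, put
$f(x):=x\lg x+x\Pi(\lg x)$. Then
\begin{equation}\label{real}
  f(x)=2f(x/2)+x,
\end{equation}
and $f(x+O(1))=f(x)+O(\log x)$ for large $x$. With $s_k:=2^k/\tau$,
\begin{equation}\label{fx}
  f(x)+x=kx-s_k\Bigl(2+\phi(\sqrt2)
  +\phi\bigl(\sqrt{x/s_k}\bigr)\Bigr)\qquad(s_k\le x\le2s_k).
\end{equation}

Let $t_{k-1}<m\le t_k$, and choose $x\in[s_k,2s_k]$ with $x=m+O(1)$.
The leading terms of the costs of the batches add up to
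\[
  \sum_{2\le j<k}j(t_j-t_{j-1})+k(m-t_{k-1})
  =km-2-\sum_{2\le j<k}t_j=kx-2s_k+O(k).
\]
The terms containing $\phi$ add up to
$s_k\phi(\sqrt2)+s_k\phi(\sqrt{x/s_k})+O(k)$, because
$\sum_{2\le j<k}s_j=s_k+O(1)$. By \eqref{fx},
\[
  I(m)=f(m)+m+O(\log m+m^\alpha).
\]
We insert this in \eqref{rec} and use \eqref{real}:
\[
  A(n)-f(n)=A\bigl(\fl{\tfrac n2}\bigr)-f\bigl(\fl{\tfrac n2}\bigr)
  +O(\log n+n^\alpha).
\]
Iteration completes the proof.
\end{proof}

\begin{thm}\label{T:mean}
For the Ford--Johnson algorithm,
\[
  A(n)=n\lg n+nP(\lg n)+O(\log^2n),
\]
where $P$ is the continuous $1$-periodic function \eqref{P}. It has
one minimum and one maximum in each period:
\[
  \min P=\lg3-\tfrac{11}2+2\sqrt2-\tfrac12\ln2=-1.43318\ldots,
  \qquad \max P=-1.41506\ldots .
\]
\end{thm}

\begin{proof}
By Proposition~\ref{P:batch}, Lemma~\ref{L:sum} applies with $\tau=3$,
$\phi=\psi$ and $\alpha=0$. Substituting \eqref{psi} in \eqref{Pgen}
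gives \eqref{P}. Regarding $P$ as a function of $y\in[1,2]$, we have
\begin{equation}\label{deriv}
  y^2\frac{\mathrm dP}{\mathrm dy}
  =\frac92-2\sqrt2+\frac12\ln2+\frac32\ln y-\sqrt y
   -\Bigl(\frac1{\ln2}-\frac12\Bigr)y .
\end{equation}
The right-hand side is strictly concave, positive at $1$ and negative
at $2$. So $P$ increases up to its unique zero $y=1.463\ldots$ and
then decreases. The minimum is at $y=1$, and the maximum is at this
zero.
\end{proof}

\begin{remark}
By \eqref{deriv}, $P$ has a corner at its minimum, which corresponds
to $n\approx2^k/3$, and is smooth elsewhere. Powers of two are almost
the least favourable sizes: $P(0)=-1.4151\ldots$.
\end{remark}

\section{The variance and the limit law}\label{S:var}

We keep the boundaries \eqref{tk} and the notation of
Section~\ref{S:mean}.

\paragraph{The variance function of a batch.}
For $1\le z\le w$, define
\begin{align*}
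  \lambda(z)&:=\int_1^z\frac{q(\zeta)}{1+w-\zeta}\dd\zeta,\\
  h_z(x,v)&:=\ind{x<1}\bigl(\ind{v\le q(z)}-\lambda(z)\bigr)
     -\int_1^z\frac{\ind{x<\zeta}}{1+w-\zeta}\dd\zeta,\\
  \gamma(z)&:=\frac1{z^2}\int_z^w
     \bigl(q(\zeta)-\lambda(\zeta)\bigr)\dd\zeta
     -\frac{w-z}{z^2}\int_1^z\frac{\zeta}{1+w-\zeta}\dd\zeta .
\end{align*}
With $U$ and $V$ independent and uniform on $(0,1)$, let
\begin{equation}\label{nu}
  \nu(w):=2\int_1^wz\bigl(\Var h_z(zU,V)+\gamma(z)^2\bigr)\dd z .
\end{equation}
The integrand is Lipschitz in $(z,w)$, so $\nu$ is Lipschitz on
$[1,2]$, with $\nu(1)=0$. Also $\nu(w)>0$ for $w>1$, since $h_z(x,v)$
is strictly increasing in $x\in(1,z)$.

\begin{prop}\label{P:lin}
The saving \eqref{Y} can be written as
\[
  Y-\E Y=\sum_{s<j\le u}\xi_j+R,
\]
where the $\xi_j$ are independent and centred, $\xi_j=O_*(1)$, and
\[
  \sum_{s<j\le u}\Var\xi_j=s\nu(w)+O(1),\qquad \E R^2=O(\sqrt s).
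\]
\end{prop}

\begin{proof}
All indices range over $(s,u]$. We write $X\approx X'$ if
$\Var(X-X')=O(\sqrt s)$.

\emph{Step 1: fixing the thresholds.}
By \eqref{range} and \eqref{q}, $-O(1/s)\le q_i\le\frac12$. Given the
keys, the variables $\ind{V_i\le Q_i}-\ind{V_i\le q_i}$ are
independent. They have means $Q_i-q_i+O(1/s)$ and variances at most
$|Q_i-q_i|=O_*(s^{-1/2})$. Hence
\begin{equation}\label{step1}
  Y\approx\sum_iL_i\ind{V_i\le q_i}+\sum_iL_i(Q_i-q_i).
\end{equation}

\emph{Step 2: linearising the second sum.}
The variable $Q_i$ is determined by the $a_j$ and by the $U_j$ with
$j>i$. Given these, $L_i$ has mean $a_{s+1}/a_i$. The variables
$(L_i-a_{s+1}/a_i)(Q_i-q_i)$ are thus martingale differences as $i$
decreases, and their sum has variance $O(1)$. By \eqref{conc},
\[
  \Bigl(\frac{a_{s+1}}{a_i}-\frac1{z_i}\Bigr)(Q_i-q_i)=O_*(s^{-1}).
\]
We may therefore replace $L_i$ by $1/z_i$ in the second sum of
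\eqref{step1}. A Taylor expansion, again using \eqref{conc}, gives
\[
  \frac{Q_i}{z_i}=\text{constant}-\omega_i(N_i+q_iM_i)+O_*(s^{-1}),
  \qquad \omega_i:=\frac1{2sz_i(1+w-z_i)} .
\]
We substitute \eqref{NM} and collect the terms containing $b_j$. This
yields $Y\approx\sum_jH_j$, where
\[
  H_j:=\ind{U_j<a_{s+1}/a_j}
  \Bigl(\ind{V_j\le q_j}-\sum_{i<j}\omega_iq_i\Bigr)
  -\sum_{i<j}\omega_i\ind{U_j<a_i/a_j}.
\]

\emph{Step 3: separating the winners.}
Let $H_j^0$ be obtained from $H_j$ by replacing each ratio $a_i/a_j$
by $z_i/z_j$. It depends only on $(U_j,V_j)$. Given the $a_i$, the
differences $H_j-H_j^0$ are independent. They are bounded, and
$\E|H_j-H_j^0|=O(s^{-1/2})$ by Lemma~\ref{L:conc}. So their sum may be
replaced by its conditional mean:
\[
  \sum_j(H_j-H_j^0)\approx
  \sum_{i\le j}c_{ij}\Bigl(\frac{a_i}{a_j}-\frac{z_i}{z_j}\Bigr),
\]
where
\[
  c_{ij}:=\ind{i=s+1}\Bigl(q_j-\sum_{l<j}\omega_lq_l\Bigr)
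          -\omega_i\ind{i<j},
  \qquad \sum_i|c_{ij}|=O(1).
\]
The exponential function has a bounded second derivative on
$(-\infty,0]$, so \eqref{model} implies
\[
  \frac{a_i}{a_j}-\frac{z_i}{z_j}
  =-\frac{z_i}{z_j}\sum_{i\le r<j}\frac{E_r-1}{2r}+O_*(s^{-1}).
\]
It follows that $Y\approx\sum_j\xi_j$, with
\[
  \xi_j:=H_j^0-\E H_j^0-\gamma_j(E_j-1),\qquad
  \gamma_r:=\frac1{2r}\sum_{i\le r<j}c_{ij}\frac{z_i}{z_j}.
\]
(Here $\gamma_u=0$.) These variables are independent, centred and
$O_*(1)$.

\emph{Step 4: the variances.}
Comparing sums over $i$ with integrals against $2sz\dd z$, we get
\[
  \gamma_j=\gamma(z_j)+O(s^{-1}),\qquad
  \E\bigl|H_j^0-h_{z_j}(z_jU_j,V_j)\bigr|=O(s^{-1}).
\]
Hence $\Var\xi_j=\Var h_{z_j}(z_jU,V)+\gamma(z_j)^2+O(1/s)$. Summing
over $j$ gives $s\nu(w)+O(1)$.
\end{proof}

\begin{thm}\label{T:clt}
For the Ford--Johnson algorithm,
\[
  \Var C_n=n\Phi(\lg n)+O(n^{3/4}),\qquad
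  \Phi(t):=\frac{\nu(\sqrt2)+\nu(\sqrt y)}{y},
\]
where $y:=2^{\{t+\lg3\}}$. The function $\Phi$ is positive, continuous
and $1$-periodic. Moreover,
\[
  \frac{C_n-n\lg n-nP(\lg n)}{\sqrt{n\Phi(\lg n)}}
\]
converges in distribution to the standard normal law as $n\to\infty$.
\end{thm}

\begin{proof}
The expression for $\Phi$ equals $\nu(\sqrt2)$ at both $y=1$ and
$y=2$. Thus $\Phi$ is Lipschitz, and $\Phi\ge\frac12\nu(\sqrt2)>0$.

By Lemmas~\ref{L:indep} and~\ref{L:saving}, $\E C_n-C_n$ has the law
of a sum of independent variables $Y-\E Y$, one for each batch of each
recursive call. Apply Proposition~\ref{P:lin} to each of them. Let
$S_n$ be the sum of all the $\xi_j$, and $R_n$ the sum of all the
remainders.

The $r$th call, $r\ge1$, has $m=n2^{-r}+O(1)$. As in the proof of
Lemma~\ref{L:sum}, the terms $s\nu(w)+O(1)$ of its batches add up to
\[
  m\Phi(\lg m)+O(\log n)=n2^{-r}\Phi(\lg n)+O(\log n).
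\]
Therefore $\Var S_n=n\Phi(\lg n)+O(\log^2n)$. The remainders are
independent and centred, and the sum of $\sqrt s$ over all batches of
all calls is $O(\sqrt n)$. So $\Var R_n=O(\sqrt n)$, and the formula
for $\Var C_n$ follows from the Cauchy--Schwarz inequality.

Finally, $S_n$ is a sum of at most $n$ independent variables with
bounded fourth moments, and its variance has order $n$. It is
asymptotically normal by Lyapunov's theorem. Both $R_n$ and the error
term in Theorem~\ref{T:mean} are negligible on the scale $\sqrt n$.
\end{proof}

\section{Extension to stretched batches}\label{S:stretch}

Fix $\theta\in[1,2)$ and, following \cite{SW}, replace \eqref{tk} by
\[
  t_k=\Bigl\lfloor\theta\cdot\frac{2^{k+1}+(-1)^k}3\Bigr\rfloor .
\]
Theorem~\ref{T:left} still applies. Denote the mean cost by
$A_\theta(n)$, and put $\tau:=3/\theta$. The short leaves may now lie
above $a_{s+1}$, so we use \eqref{cost} directly.

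\subsection{The periodic function $P_\theta$}

For $1\le z\le w\le2$, let $\sigma(x,z):=\rho(x,z)+\rho(z,z)$, and
define
\begin{equation}\label{Psi}
  \Psi(w,\tau):=2\int_1^w\!\!\int_0^z
  \Bigl(1-\Bigl\lceil\lg\frac{\sigma(x,z)}\tau\Bigr\rceil\Bigr)
  \dd x\dd z .
\end{equation}

\begin{thm}\label{T:stretch}
We have
\[
  A_\theta(n)=n\lg n+nP_\theta(\lg n)+O(\sqrt n),
\]
where $P_\theta$ is the continuous periodic function \eqref{Pgen} with
$\tau=3/\theta$ and $\phi=\Psi(\cdot,\tau)$.
\end{thm}

\begin{proof}
Consider the $k$th batch, with $k$ so large that $u\le4s$. By
Lemma~\ref{L:conc},
\[
  N_i+\ell_i=2+K_i(a_i)+K_i(U_ia_i)
  =s\sigma(z_iU_i,z_i)+O(\Delta_i).
\]
Both $N_i+\ell_i$ and $s\sigma(z_iU_i,z_i)$ lie in $[2s,10s]$. The
ceilings of their binary logarithms differ by $O(1)$, and they differ
only if the second number is within $O(\Delta_i)$ of a power of two in
this interval. Since $\partial\sigma/\partial x\ge2$ and $\Delta_i$ is
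independent of $U_i$, this has probability $O(s^{-1/2})$. By
\eqref{cost}, the mean cost of inserting $b_i$ is
\[
  k-\frac1{z_i}\int_0^{z_i}
  \Bigl(1-\Bigl\lceil\lg\frac{\sigma(x,z_i)}{2^k/s}\Bigr\rceil\Bigr)
  \dd x+O(s^{-1/2}).
\]
The bound $\partial\sigma/\partial x\ge2$ also shows that the inner
integral in \eqref{Psi} is Lipschitz in $z$, $w$ and $\lg\tau$. As
$2^k/s=\tau+O(1/s)$, the batch has mean cost
$k(u-s)-s\Psi(w,\tau)+O(\sqrt s)$. Now apply Lemma~\ref{L:sum} with
$\alpha=\frac12$.
\end{proof}

We next evaluate $\Psi$ in the range that matters for small stretches.

\begin{lemma}\label{L:Psi}
Let $1\le w\le\sqrt2$, $\frac32\le\tau\le3$ and
$\delta:=1+w^2-\tau$. If $\delta\le0$, then
\begin{equation}\label{Psi1}
  \Psi(w,\tau)=\tfrac12(w-1)(w-3)+(\tau-w^2)\ln w .
\end{equation}
If $0\le\delta\le(w-1)^2$, then
\begin{equation}\label{Psi2}
  \Psi(w,\tau)
  =\int_{\sqrt\delta}^{w-1}\frac{\eta^2-\delta}{1+\eta}\dd\eta
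  -2\int_0^{\sqrt\delta}
   \Bigl(w-\sqrt{w^2-2\delta+2\eta^2}\Bigr)\dd\eta .
\end{equation}
\end{lemma}

\begin{proof}
Here $2\le\sigma\le6$, so the integrand in \eqref{Psi} is
$\ind{\sigma\le\tau}-\ind{\sigma>2\tau}$. With $\eta:=w-z$,
\begin{equation}\label{sigma}
  \sigma(x,z)=\begin{cases}
   1+w^2-\eta^2+2x(1+\eta),&0\le x\le1,\\
   2+w^2-2\eta^2+(x+\eta)^2,&1\le x\le z.
  \end{cases}
\end{equation}
Since $\sigma(1,z)\ge4>\tau$, the set of $x$ with $\sigma\le\tau$ has
length $(\eta^2-\delta)_+/(2+2\eta)$. Since
$\sigma(z,z)=2\tau+2(\delta-\eta^2)$, the set with $\sigma>2\tau$ is
empty unless $\eta^2<\delta$. Integration over $\eta\in[0,w-1]$ now
gives \eqref{Psi1}.

If $\eta<\sqrt\delta\le w-1$, then
\[
  \sigma(1,z)-2\tau=1+2\eta-\eta^2+2\delta-w^2
  \le(1+\sqrt\delta)^2-w^2\le0 .
\]
So the set with $\sigma>2\tau$ is given by
$\sqrt{w^2-2\delta+2\eta^2}<x+\eta\le w$, and \eqref{Psi2} follows.
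\end{proof}

For a complete batch, \eqref{Psi2} integrates to
\begin{equation}\label{Psi3}
  \Psi(\sqrt2,\,3-r^2)=\tfrac52-2\sqrt2-(\sqrt2-1)r-\tfrac12r^2
  +(1-r^2)g(r)\qquad(0\le r\le\sqrt2-1),
\end{equation}
where
\[
  g(r):=\ln\frac{\sqrt2}{1+r}+\sqrt2\,\artanh r .
\]

\begin{cor}\label{C:103}
We have $\max P_{1.03}=-1.4192\ldots<\max P$. In particular,
$A_{1.03}(n)\le n\lg n-1.419n$ for all large $n$.
\end{cor}

The calculation is given in Appendix~\ref{A:103}.

\subsection{The optimal factor for complete batches}

If $n=t_k+O(1)$, then in every recursive call the last batch is within
$O(1)$ keys of being complete or empty. For these sizes
Theorem~\ref{T:stretch} reads
\[
  A_\theta(n)=n\lg n+c(3/\theta)\,n+O(\sqrt n),\qquad
  c(\tau):=\lg\tau-3-\Psi(\sqrt2,\tau).
\]

\begin{thm}\label{T:opt}
The equation
\[
  g(r)=\frac1{(3-r^2)\ln2}
\]
has a unique root $r_*\approx0.2603$ in $[0,\sqrt2-1]$. The function
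$\theta\mapsto c(3/\theta)$ attains its minimum on $[1,2)$ only at
\[
  \theta_*=\frac3{3-r_*^2}=1.0231\ldots,
\]
and the minimum is $-1.4365\ldots$.
\end{thm}

\begin{proof}
Halving $\tau$ lowers $\Psi(\sqrt2,\tau)$ by $1$, so
$c(\frac32)=c(3)$. We split $[\frac32,3]$ into three intervals. For
$w=\sqrt2$ and $0\le\eta\le\sqrt2-1$, the function \eqref{sigma}
increases in $x$ from $3-\eta^2\in[2\sqrt2,3]$ to
$6-2\eta^2\ge4\sqrt2$. Its slope is $2(\max(x,1)+\eta)\le2\sqrt2$, and
its value at $x=1$ is at least $5$. Hence, for
$\frac32\le\tau\le2\sqrt2$, the term $\ind{\sigma\le\tau}$ contributes
nothing, and $\sigma=2\tau$ has exactly one solution $x$ for each
$\eta$.

\emph{The range $\frac32\le\tau\le\frac52$.} The solution lies in
$[0,1]$, so
\[
  \frac{\partial\Psi}{\partial\tau}
  =2\int_0^{\sqrt2-1}\frac{\dd\eta}{1+\eta}=\ln2 .
\]
Thus $c$ is concave here, and $c(\tau)\ge\min\{c(3),c(\frac52)\}$.

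\emph{The range $\frac52\le\tau\le2\sqrt2$.} The bound on the slope
gives
\[
  \frac{\partial\Psi}{\partial\tau}\ge\frac{2(\sqrt2-1)}{\sqrt2}
  >0.58>\frac1{\tau\ln2}.
\]
Thus $c$ is strictly decreasing here.

\emph{The range $2\sqrt2\le\tau\le3$.} Write $\tau=3-r^2$.
Differentiating \eqref{Psi3} gives $\partial\Psi/\partial\tau=g(r)$.
So $c'(\tau)=-G(r)$, where $G(r):=g(r)-1/((3-r^2)\ln2)$. Now
\[
  G'(r)=\frac{\sqrt2-1+r}{1-r^2}-\frac{2r}{(3-r^2)^2\ln2}
  \ge\sqrt2-1+r-\frac r{4\ln2}>0,
\]
and $G(0)<0<G(\sqrt2-1)$. So $G$ has a unique zero $r_*$. The function
$c$ decreases strictly on $[\frac52,3-r_*^2]$ and increases strictly
on $[3-r_*^2,3]$. Together with the first range, this shows that
$3-r_*^2$ is the only minimum point. The minimum value is obtained
from \eqref{Psi3}.
\end{proof}

\begin{remark}
For complete batches, the factor $\theta_*$ reduces the excess over
the information bound from about $0.0095n$ to about $0.0061n$. The
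best factor depends on which sizes $n$ are of interest.
Theorem~\ref{T:opt} does not assert that $\theta_*$ minimises
$\max_tP_\theta(t)$; numerical evaluation suggests a value near $1.03$
for that criterion, but we have not proved this.
\end{remark}

\appendix
\section{The maximum of $P_{1.03}$}\label{A:103}

We prove Corollary~\ref{C:103}. Let $\tau=3/1.03=2.91262\ldots$. By
\eqref{Psi3}, $\Psi_*:=\Psi(\sqrt2,\tau)=-0.02136\ldots$. We regard
$P_{1.03}$ as a function of $y\in[1,2]$, as in \eqref{Pgen}.

For $1\le y\le\tau-1$, formula \eqref{Psi1} gives
\[
  P_{1.03}=\lg\tau-\frac32-\Bigl(\frac1{\ln2}-\frac12\Bigr)\ln y
  +\frac2{\sqrt y}-\frac{\frac72+\Psi_*+\frac\tau2\ln y}{y},
\]
and hence
\[
  y^2\frac{\mathrm dP_{1.03}}{\mathrm dy}
  =\frac{7-\tau}2+\Psi_*+\frac\tau2\ln y-\sqrt y
  -\Bigl(\frac1{\ln2}-\frac12\Bigr)y .
\]
The last expression is strictly concave, positive at $1$ and negative
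at $\tau-1$. Its zero is $y\approx1.428$, where
$P_{1.03}=-1.4192\ldots$.

For $\tau-1\le y\le2$, we have
$0\le\delta=1+y-\tau\le0.09\le(\sqrt y-1)^2$, so \eqref{Psi2} applies.
Its first integral is nonnegative. The integrand of the second is
\[
  \frac{2(\delta-\eta^2)}{w+\sqrt{w^2-2\delta+2\eta^2}}
  \le\delta-\eta^2 .
\]
Thus $\Psi(\sqrt y,\tau)\ge-\frac43\delta^{3/2}\ge-0.4\delta$. With
$B:=2+\Psi_*+0.4(\tau-1)=2.7436\ldots$, we obtain
\[
  P_{1.03}\le\lg\frac\tau2+0.4-\lg y-\frac By
  \le\lg\frac\tau2+0.4-\lg(eB\ln2)<-1.42 .
\]
So the maximum lies in the first range. \qed

\end{document}
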